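\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the trace formula for magic angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becker, Humbert and Zworski proved that the sums $\sum\alpha^{-2\ell}$,
$\ell\ge2$, over the magic parameters of chiral twisted bilayer graphene are
rational multiples of $\pi/\sqrt3$. We give a short self-contained proof.
A formal gauge transformation removes the potential, and each trace is then
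the limit of a Riemann sum. No residues have to be summed, and the
invariance of the spectrum under changes of the Floquet parameter, from which
earlier proofs start, becomes a corollary. The proof also gives a generating
function for all the sums.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

At special twisting angles, bilayer graphene has nearly flat bands
\cite{BM}. They become exactly flat in the chiral model of
Tarnopolsky, Kruchkov and Vishwanath \cite{TKV},
\[
H(\alpha)=\begin{pmatrix}0&D(\alpha)^*\\ D(\alpha)&0\end{pmatrix},\quad
D(\alpha)=2D_{\bar z}+\alpha V,\quad
V(z)=\begin{pmatrix}0&U(z)\\ U(-z)&0\end{pmatrix},
\]
where $D_{\bar z}=-i\partial_{\bar z}$ and $1/\alpha$ is proportional to the
angle. Put $\omega=e^{2\pi i/3}$ and $\Gamma=4\pi i\ZZ[\omega]$. Throughout,
$U$ is a trigonometric polynomial on $\CC/\Gamma$ with
\begin{equation}\label{eq:sym}
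U(z+\tfrac43\pi i\omega^j)=\bar\omega\,U(z),\qquad U(\omega z)=\omega\,U(z).
\end{equation}
The main example, which also satisfies $U(\bar z)=\overline{U(z)}$, is
\begin{equation}\label{eq:U0}
U_0(z)=\sum_{j=0}^2\omega^j e^{\frac12(z\bar\omega^j-\bar z\omega^j)}.
\end{equation}

Floquet theory leads to the operators $D(\alpha)-k$, $k\in\CC$, on the space
$\mathscr H$ of those $w\in L^2(\CC/\Gamma;\CC^2)$ for which
\[
w(z+\tfrac43\pi i\omega^j)=\operatorname{diag}(\bar\omega,1)\,w(z),
\qquad j=0,1,2.
\]
The domain is $\mathscr H\cap H^1$. A parameter $\alpha\in\CC$ is
\emph{magic} if $H(\alpha)$ has a flat band at zero, that is, if
$D(\alpha)-k$ is invertible for no $k$. We write $\mathcal A$ for the set of
magic parameters. Becker, Embree, Wittsten and Zworski \cite{BEWZ} introduced
the compact operators
\[
T_k=R_kV,\qquad R_k=(2D_{\bar z}-k)^{-1},\qquad
k\notin\Spec_{\mathscr H}(2D_{\bar z}).
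\]
They showed that $\Spec T_k$ does not depend on $k$ and that its non-zero
points are the reciprocals of the magic parameters. They also evaluated
$\tr T_k^4$ for $U=U_0$. As usual, $\alpha\in\mathcal A$ is counted with the
algebraic multiplicity of the eigenvalue $1/\alpha$.

Our purpose is to give a simple proof of the main theorem of Becker, Humbert
and Zworski \cite[Theorem 1]{BHZ}.

\begin{theo}\label{t:main}
Let $U=U_0$. For each $\ell\ge2$ there is $q_\ell\in\QQ$ such that, for all
$k\notin\Spec_{\mathscr H}(2D_{\bar z})$,
\[
\tr T_k^{2\ell}=\sum_{\alpha\in\mathcal A}\alpha^{-2\ell}
=\frac{\pi}{\sqrt3}\,q_\ell .
\]
\end{theo}

The version for general potentials is Theorem \ref{t:rat}. As in
\cite{BHZ}, the transcendence of $\pi$ then gives

\begin{theo}\label{t:inf}
If $U=U_0$, then $\mathcal A$ is infinite.
\end{theo}

The proof of Theorem \ref{t:main} in \cite{BHZ} takes the $k$-independence of
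the spectrum from \cite{BEWZ}. It analyses the diagonal entries of
$T_k^{2\ell}$ as rational functions of $k$, integrates them over a family of
lines, sums by parts, and arrives at a weighted sum of residues. Zeng
\cite{Ze} recently rederived the residue formula with triangular contours,
again starting from $k$-independence, and evaluated it for $\ell=2$ and a
family of potentials.

None of these steps is needed here. Leibniz's rule turns $T_k^n$ into a finite
sum of operators containing a \emph{single} factor $R_k$
(Lemma \ref{l:one}). With a frequency cutoff, the trace of such an operator
tends to a multiple of $\int\partial_{\bar\zeta}\chi/\zeta=-\pi$
(Lemma \ref{l:cut}). Thus $\pi$ comes from the Cauchy kernel, $\sqrt3$ comes
from the area of a lattice cell, and $k$ drops out in the limit. The only
substantial result quoted in the proof of Theorem \ref{t:main} is Lidskii's
theorem.

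The ingredients have precedents. The columns of the series $\Psi$ below are
the protected zero modes, whose expansion in $\alpha$ appears in
\cite{TKV,WL}. These modes are used to invert $D(\alpha)-k$ in
\cite[Proposition 3.3]{BEWZ}. That a gauge transformation changes the
determinant of a Cauchy--Riemann operator by a local expression is the chiral
anomaly of Polyakov--Wiegmann \cite{PW} and Quillen \cite{Qu}, and
Lemma \ref{l:cut} is an elementary instance of it. What we add is the use of
these ideas to compute the traces, and the resulting formulas
\eqref{eq:trace} and \eqref{eq:quot}.

\medskip
\noindent{\bf Remark.}
The computer-assisted location of the first real magic parameter
\cite[Theorem 3]{BHZ} is a separate result, and we do not reprove it.

\section{Preliminaries}

Let $e_p(z)=e^{\frac i2(z\bar p+\bar zp)}$, so that
$2D_{\bar z}e_p=pe_p$ and $2D_ze_p=\bar pe_p$. Put
\[
\Lambda=\sqrt3\,\ZZ[\omega],\qquad \Lambda_1=i+\Lambda,\qquad
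\Lambda_2=\Lambda .
\]
The lattice $\Lambda$ is dual to $\frac13\Gamma$, and its fundamental cell has
area $3\sqrt3/2$. With normalized measure, $\mathscr H$ has the orthonormal
basis $e_p\mathbf e_j$, $p\in\Lambda_j$, $j=1,2$, where $\mathbf e_1,\mathbf
e_2$ is the standard basis of $\CC^2$. Condition \eqref{eq:sym} says that
\[
U=\sum_{p\in\Lambda_1}c_pe_p,\qquad c_{\omega p}=\omega c_p .
\]
For instance, $U_0=\sum_j\omega^je_{i\omega^j}$. From now on
$k\notin\Lambda_1\cup\Lambda_2$. Since
$\sum_{p\in\Lambda_j}|p-k|^{-3}<\infty$, the operator $T_k$ is in the Schatten
class of order $3$, and $T_k^n$ is of trace class for $n\ge3$.

For $s=0,1$, let $\mathscr M_s$ be the space of $2\times2$ matrix
trigonometric polynomials $F=\sum_q\widehat F(q)e_q$ whose $(j,m)$ entry has
frequencies in $\Lambda_j-\Lambda_m$ and which satisfy
\[
F(\omega z)=\omega^sF(z),\quad\text{or equivalently}\quad
\widehat F(\omega q)=\omega^s\widehat F(q).
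\]
These matrices act on $\mathscr H$ by multiplication. We have
$V\in\mathscr M_1$, and $\mathscr M_0\mathscr M_s$ and
$\mathscr M_s\mathscr M_0$ lie in $\mathscr M_s$. We write
$\langle F\rangle=\tr\widehat F(0)$ for the mean value of $\tr F$.

If $F\in\mathscr M_1$, then $\widehat F(0)=\omega\widehat F(0)$, so
$\widehat F(0)=0$. Hence $F$ is $2D_{\bar z}$ of
$\sum_{q\ne0}q^{-1}\widehat F(q)e_q\in\mathscr M_0$. We can therefore define
$\Psi_a\in\mathscr M_0$ and $G_b\in\mathscr M_1$ by
\begin{equation}\label{eq:rec}
\begin{aligned}
\Psi_0&=I,&\qquad
\Psi_{a}&=-\sum_{q\ne0}q^{-1}\,\widehat{V\Psi_{a-1}}(q)\,e_q,\\
G_0&=V,&\qquad G_b&=-\sum_{a=1}^b\Psi_aG_{b-a}.
\end{aligned}
\end{equation}
In terms of the formal power series $\Psi=\sum\alpha^a\Psi_a$ and
$G=\sum\alpha^bG_b$, this means that
\begin{equation}\label{eq:Psi}
2D_{\bar z}\Psi=-\alpha V\Psi,\qquad \Psi G=V .
\end{equation}
Convergence in $\alpha$ will play no role.

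\begin{lemm}\label{l:one}
For $n\ge1$,
\[
(-1)^{n-1}T_k^n=\sum_{a+b=n-1}\Psi_aR_kG_b .
\]
\end{lemm}

\begin{proof}
We compute with formal series of operators acting on the trigonometric
polynomials in $\mathscr H$, which are dense. By \eqref{eq:Psi} and Leibniz's
rule,
\[
(2D_{\bar z}-k+\alpha V)\,\Psi=\Psi\,(2D_{\bar z}-k).
\]
Multiplying by $R_k$ on the left and by $R_kG$ on the right gives
\[
(I+\alpha T_k)\Psi R_kG=R_k\Psi G=T_k .
\]
Hence $\Psi R_kG=\sum_{n\ge1}(-\alpha)^{n-1}T_k^n$.
\end{proof}

\section{Trace computations}

The individual terms in Lemma \ref{l:one} need not be of trace class, so we
insert a cutoff. Fix $\chi\in C_c^\infty(\CC)$ equal to $1$ near $0$. For
$h>0$ define a finite rank operator by
$\chi_h(e_p\mathbf e_j)=\chi(hp)\,e_p\mathbf e_j$.

\begin{lemm}\label{l:cut}
For $F\in\mathscr M_0$ and $M\in\mathscr M_1$,
\[
\lim_{h\to0}\tr(\chi_hFR_kM)
=-\frac{2\pi}{3\sqrt3}\,\langle M\cdot 2D_zF\rangle .
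\]
\end{lemm}

\begin{proof}
Put $b_j(q)=\big(\widehat M(-q)\widehat F(q)\big)_{jj}$, a finitely supported
function of $q$. Cyclicity of the trace and the basis $e_p\mathbf e_j$ give
\begin{equation}\label{eq:diag}
\tr(\chi_hFR_kM)=\tr(M\chi_hFR_k)
=\sum_{j=1}^2\sum_{p\in\Lambda_j}\frac1{p-k}\sum_q b_j(q)\,\chi(hp+hq).
\end{equation}
Since $b_j(\omega q)=\omega b_j(q)$, we have
$\sum_qb_j(q)=\sum_qq\,b_j(q)=0$. Taylor's formula for
$\chi=\chi(\zeta)$ therefore yields
\[
\sum_qb_j(q)\,\chi(hp+hq)
=h\,\partial_{\bar\zeta}\chi(hp)\sum_q\bar q\,b_j(q)+O(h^2).
\]
As $\chi$ is constant near $0$ and near $\infty$, for small $h$ the remainder
vanishes unless $C^{-1}\le h|p|\le C$, with $C$ fixed. There are $O(h^{-2})$
such $p$, and for them $(p-k)^{-1}=O(h)$. So the remainder contributes $O(h)$
to \eqref{eq:diag}.

The main term is a Riemann sum. Because $\partial_{\bar\zeta}\chi$ has compact
support away from $0$, and $\partial_{\bar\zeta}(1/\zeta)=\pi\delta_0$,
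\[
h^2\sum_{p\in\Lambda_j}\frac{\partial_{\bar\zeta}\chi(hp)}{hp-hk}
\ \longrightarrow\
\frac2{3\sqrt3}\int_\CC\frac{\partial_{\bar\zeta}\chi(\zeta)}{\zeta}\,dm(\zeta)
=-\frac{2\pi}{3\sqrt3},
\]
where $dm$ is Lebesgue measure. Finally,
$\sum_j\sum_q\bar q\,b_j(q)=\langle M\cdot2D_zF\rangle$.
\end{proof}

\begin{theo}\label{t:trace}
For $n\ge3$, the trace of $T_k^n$ is independent of $k$ and is given by
\begin{equation}\label{eq:trace}
\tr T_k^n=(-1)^n\frac{2\pi}{3\sqrt3}
\sum_{a+b=n-1}\langle G_b\cdot2D_z\Psi_a\rangle .
\end{equation}
Moreover, $\tr T_k^n=\sum_{\alpha\in\mathcal A}\alpha^{-n}$.
\end{theo}

\begin{proof}
Since $T_k^n$ is of trace class, $\tr(\chi_hT_k^n)\to\tr T_k^n$. Lemmas
\ref{l:one} and \ref{l:cut} now give \eqref{eq:trace}.

The last statement follows from \cite{BEWZ}, but we can also read it off from
\eqref{eq:trace}. Lidskii's theorem \cite[Chapter 3]{Si} says that the trace
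of a trace class operator is the absolutely convergent sum of its eigenvalues,
counted with algebraic multiplicity. Thus $\tr T_k^n=\sum\lambda^n$, summed
over the eigenvalues of $T_k$, and for small $t$
\begin{equation}\label{eq:mero}
\sum_{n\ge3}t^n\tr T_k^n=\sum_\lambda\frac{(t\lambda)^3}{1-t\lambda}.
\end{equation}
The right side is meromorphic on $\CC$ and determines the non-zero eigenvalues
and their multiplicities. These are therefore independent of $k$. Now
$D(\alpha)-k=(2D_{\bar z}-k)(I+\alpha T_k)$, and $\operatorname{diag}(1,-1)$
conjugates $T_k$ to $-T_k$. So $1/\alpha$ is an eigenvalue exactly when
$\Spec D(\alpha)$ contains all $k\notin\Lambda_1\cup\Lambda_2$. As the
spectrum is closed, this means that $\alpha\in\mathcal A$.
\end{proof}

Theorem \ref{t:main} is the case $U=U_0$, $\FF=\QQ(\omega)$ of the next
result, because $\QQ(\omega)\cap\RR=\QQ$.

\begin{theo}\label{t:rat}
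Suppose that all the coefficients $c_p$ of $U$ lie in a field $\FF\subset\CC$
containing $\omega$. Then for $\ell\ge2$
\[
\tr T_k^{2\ell}=\sum_{\alpha\in\mathcal A}\alpha^{-2\ell}
=\frac\pi{\sqrt3}\,q_\ell,\qquad q_\ell\in\FF .
\]
If also $U(\bar z)=\overline{U(z)}$, then $q_\ell\in\FF\cap\RR$.
\end{theo}

\begin{proof}
Since $\sqrt3=i(\omega^2-\omega)$, every frequency $q$ and its conjugate lie
in $i\ZZ[\omega]\subset i\FF$. By \eqref{eq:rec}, the Fourier coefficients of
$\Psi_a$ and $G_b$ have entries in $i^a\FF$ and $i^b\FF$, respectively. For
$n=2\ell$, each term of the sum in \eqref{eq:trace} thus lies in
$i^{a+b+1}\FF=\FF$.

The antiunitary involution $Jw(z)=\overline{w(\bar z)}$ sends
$e_p\mathbf e_j$ to $e_{-\bar p}\mathbf e_j$. It preserves $\mathscr H$ and
satisfies $JR_kJ=-R_{-\bar k}$. If $U(\bar z)=\overline{U(z)}$, then $JVJ=V$,
and so
$\overline{\tr T_k^{2\ell}}=\tr T_{-\bar k}^{2\ell}=\tr T_k^{2\ell}$.
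\end{proof}

\noindent{\bf Remark.}
The choice $\FF=\QQ(\omega/\sqrt3)$ gives \cite[Theorem 5]{BHZ}, with one
correction. For that field $\FF\cap\RR=\QQ(\sqrt3)$, and the conclusion
$q_\ell\in\QQ$ stated there needs a stronger hypothesis, such as
$c_p\in\QQ(\omega)$. Indeed, by \eqref{eq:eight} below, $U=(1+\sqrt3)U_0$ has
$q_2=8(28+16\sqrt3)$.

\medskip
For completeness we include the transcendence argument of \cite{BHZ}.

\begin{theo}\label{t:alg}
If the coefficients $c_p$ are algebraic, then $\mathcal A$ is either empty or
infinite.
\end{theo}

\begin{proof}
Suppose that $\mathcal A$ is finite and non-empty. The odd traces vanish, so
by \eqref{eq:mero} we have $\tr T_k^n\ne0$ for some even $n\ge4$. By Theorem
\ref{t:rat}, $\tr T_k^{nj}=\pi r_j$ with $r_j$ algebraic. For small $t$,
\[
\prod_{\alpha\in\mathcal A}(1-t\alpha^{-n})
=\exp\Big(-\pi\sum_{j\ge1}r_jt^j/j\Big).
\]
The coefficient of $t^N$ on the right is a polynomial in $\pi$ with algebraic
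coefficients and leading term $(-r_1\pi)^N/N!$. Since $r_1\neq0$ and $\pi$ is
transcendental, it is non-zero for every $N$. But the left side is a
polynomial in $t$.
\end{proof}

\section{The Fermi velocity and the first traces}

The proof of Theorem \ref{t:main} is complete. We now put \eqref{eq:trace} in
a form suited to computation, and use it to prove Theorem \ref{t:inf}.

Let $(\psi,\varphi)^t$ be the second column of $\Psi$, so that
\[
2D_{\bar z}\psi=-\alpha U(z)\varphi,\qquad
2D_{\bar z}\varphi=-\alpha U(-z)\psi,\qquad
\widehat\psi(0)=0,\quad\widehat\varphi(0)=1 .
\]
Define two formal series in $\alpha$ by
\[
v=\sum_q\big(\widehat\varphi(q)^2+\widehat\psi(q)^2\big),\qquad
w=\sum_q|q|^2\big(\widehat\varphi(q)^2+\widehat\psi(q)^2\big).
\]
The first is the Wronskian of \cite{TKV}, which gives the Fermi velocity up to
normalization.

\begin{prop}
For $\ell\ge2$,
\begin{equation}\label{eq:quot}
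\tr T_k^{2\ell}=-\frac{4\pi}{3\sqrt3}\times
\Big(\text{the coefficient of $\alpha^{2\ell}$ in }\ \frac{w}{v}\Big).
\end{equation}
\end{prop}

\begin{proof}
The first equation in \eqref{eq:Psi} has only one formal solution with mean
$I$. Hence
\[
\Psi(z)=\begin{pmatrix}\varphi(-z)&\psi(z)\\-\psi(-z)&\varphi(z)\end{pmatrix},
\]
as this matrix is such a solution. Its adjugate is
$\widetilde\Psi(z):=\Psi(-z)^t$. From $V(-z)^t=V(z)$ we get
$2D_{\bar z}\widetilde\Psi=\alpha\widetilde\Psi V$, and so
$2D_{\bar z}(\widetilde\Psi\Psi)=0$. Thus $\det\Psi$ is constant in $z$ and
equals its mean, which is $v$. It follows that
$\alpha G=\alpha\widetilde\Psi V/v=2D_{\bar z}\widetilde\Psi/v$. Therefore
\[
\alpha\langle G\cdot2D_z\Psi\rangle
=-\frac1v\sum_q|q|^2\tr\big(\widehat\Psi(q)^t\,\widehat\Psi(q)\big)
=-\frac{2w}v ,
\]
and \eqref{eq:quot} follows from \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inf}]
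Write $\psi=\alpha\psi_1+\alpha^3\psi_3+\cdots$ and
$\varphi=1+\alpha^2\varphi_2+\cdots$. For $U=U_0$, with $j,m\in\{0,1,2\}$,
\[
\psi_1=i\sum_je_{i\omega^j},\qquad
\varphi_2=\sum_{j\ne m}\frac{e_{i(\omega^j-\omega^m)}}{1-\omega^{j-m}},\qquad
\widehat\psi_3(i\omega^j)=i\sum_{m=1}^2\frac{\omega^m}{1-\omega^{-m}}=0 .
\]
The six frequencies of $\varphi_2$ have $|q|^2=3$, and
\[
\sum_q\widehat\varphi_2(q)^2=3(1-\omega)^{-2}+3(1-\bar\omega)^{-2}=1 .
\]
Hence $v=1-3\alpha^2+O(\alpha^4)$ and $w=-3\alpha^2+3\alpha^4+O(\alpha^6)$, so
that $w/v=-3\alpha^2-6\alpha^4+O(\alpha^6)$. By \eqref{eq:quot} we recover the
value found in \cite{BEWZ} (there multiplied by $9$, as the trace is taken on
all of $L^2(\CC/\Gamma;\CC^2)$):
\begin{equation}\label{eq:eight}
\tr T_k^4=\frac{8\pi}{\sqrt3}.
\end{equation}
In particular $\mathcal A\ne\emptyset$, and Theorem \ref{t:alg} applies.
\end{proof}

\noindent{\bf Remark.}
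As a check, the same computation carried one order further gives
\[
v=1-3\alpha^2+\alpha^4-\tfrac{111}{49}\alpha^6+\cdots,\qquad
w=-3\alpha^2+3\alpha^4-\tfrac{39}7\alpha^6+\cdots,
\]
and hence $q_3=192/7$. This agrees with the entry $96/7$ of
\cite[Table 1]{BHZ}, which lists $q_\ell/2$.

\end{document}
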